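\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{Optimal Colors and Space for Streaming Hypergraph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge2$ and $\eps>0$, and let $\chi_k(\Delta)$ be the largest chromatic number of a $k$-uniform hypergraph of maximum degree at most $\Delta$. We give a randomized algorithm that colors such a hypergraph with at most $(1+\eps)\chi_k(\Delta)$ colors after one pass over a stream of edge insertions and deletions. On $n$ vertices it uses $O(n\log^{1+\beta}n)$ bits, where $\beta=k(k-1)/(2k-1)$.

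We also prove that this space is necessary in the worst case, even if there are no deletions and any constant multiple of $\Delta^{1/(k-1)}$ colors is allowed. In particular, the one-pass space complexity of $O(\Delta)$-coloring graphs is $\Theta(n\log^{5/3}n)$ bits. Along the way we show that $\chi_k(\Delta)/\Delta^{1/(k-1)}$ converges to a limit smaller than $1.13$.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a $k$-uniform hypergraph, so that each edge is a set of $k$ vertices. A coloring of $V$ is \emph{proper} if every edge receives at least two colors. Write $\chi_k(\Delta)$ for the largest chromatic number of a $k$-uniform hypergraph in which each vertex lies in at most $\Delta$ edges. For graphs, $\chi_2(\Delta)=\Delta+1$. For fixed $k\ge3$, the Lov\'asz Local Lemma (LLL) and complete hypergraphs give $\chi_k(\Delta)=\Theta(\Delta^{1/(k-1)})$~\cite{EL75}, but the leading constant is unknown.

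Czumaj, Peng, Shi, and Sohler~\cite{CPSS26} showed that this order of magnitude can be reached in one pass over an insertion-only stream, with $\widetilde O_k(n)$ bits of memory. Their algorithm uses $\lceil A\Delta^{1/(k-1)}\rceil$ colors for a large constant $A$; the proof requires $A\ge162$. Each of its copies keeps up to order $n\log^{k/2}n$ constraints in expectation.

Two questions remain. Does the streaming restriction cost a constant factor in the number of colors, and how much space is really needed? We answer both. Throughout the paper,
\[
  \beta:=\frac{k(k-1)}{2k-1}<\frac k2 .
\]

\begin{theorem}[Streaming coloring with an asymptotically optimal palette]\label{thm:main}
Fix $k\ge2$ and $\eps>0$. There is a randomized one-pass algorithm that receives $n$, $\Delta$, and a stream of edge insertions and deletions resulting in an $n$-vertex $k$-uniform hypergraph $H$ of maximum degree at most $\Delta$. With probability at least $0.99$ it outputs a proper coloring of $H$ with at most $(1+\eps)\chi_k(\Delta)$ colors, and otherwise it reports failure. It uses
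\[
  O_{k,\eps}\bigl(n\log n\cdot\min\{\Delta,\log^\beta n\}\bigr)
\]
bits of working memory, including postprocessing.
\end{theorem}

No guarantee in terms of $\Delta$ can be smaller than $\chi_k(\Delta)$, even with unlimited memory. The space bound is also optimal: until $\Delta$ reaches order $\log^\beta n$, storing every edge is best possible up to a constant factor.

\begin{theorem}[Randomized lower bound]\label{thm:lower}
Fix $k\ge2$ and $A\ge1$. There are $c,\Delta_0>0$ such that the following holds for all large $n$ and all $\Delta_0\le\Delta\le c\log^\beta n$. Suppose that a randomized one-pass algorithm properly colors every $n$-vertex $k$-uniform hypergraph of maximum degree at most $\Delta$ with at most $A\Delta^{1/(k-1)}$ colors, with probability at least $2/3$. Then it uses $\Omega_{k,A}(n\Delta\log n)$ bits, even on insertion-only streams without repeated edges.
\end{theorem}

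\begin{corollary}[Space complexity]\label{cor:tight}
Fix $k$, $\eps$, $A$, and a color budget with $(1+\eps)\chi_k(\Delta)\le Q(\Delta)\le A\Delta^{1/(k-1)}$. In the worst case over $\Delta$, randomized one-pass $Q(\Delta)$-coloring has space complexity $\Theta(n\log^{1+\beta}n)$ bits, with or without deletions.
\end{corollary}

The exponent $1+\beta$ is $5/3$ for graphs and $11/5$ for $k=3$. It is unbounded in $k$, so no space bound of the form $f(k)\,n\log^{O(1)}n$ holds for all $k$.

Our method also gives an offline result. Put $\kappa_k:=1/\Gamma(k/(k-1))$, where $\Gamma$ is Euler's gamma function. Then $\kappa_2=1$, and $\kappa_k<1.13$ for all $k$.

\begin{theorem}[The leading constant]\label{thm:limit}
For every $k\ge2$, the limit $\gamma_k:=\lim_{\Delta\to\infty}\chi_k(\Delta)/\Delta^{1/(k-1)}$ exists, and $\gamma_k\le\kappa_k$.
\end{theorem}

The algorithm of Theorem~\ref{thm:main} ends with an exhaustive search. Two variants avoid this.

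\begin{theorem}[Polynomial postprocessing]\label{thm:poly}
In the setting of Theorem~\ref{thm:main}, each of the following can be achieved with expected polynomial postprocessing time:
\begin{enumerate}[label=(\alph*),nosep]
\item $O_k(\Delta^{1/(k-1)})$ colors and $O_k(n\log^{1+\beta}n)$ bits;
\item $(\kappa_k+\eps)\Delta^{1/(k-1)}+O_{k,\eps}(1)$ colors and $O_{k,\eps}(n\log^kn)$ bits.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
Failures are detected, so $O(\log(1/\delta))$ independent copies reduce the failure probability to $\delta$. We do not determine $\gamma_k$ for $k\ge3$, and we do not treat $\eps=0$. Corollary~\ref{cor:tight} concerns the worst case over $\Delta$; less space may suffice when $\Delta$ is much larger than $\log^\beta n$.
\end{remark}

\paragraph{Related work.}
Palette sparsification is due to Assadi, Chen, and Khanna~\cite{ACK19}. Alon and Assadi~\cite{AA20} showed that lists of size $O(\sqrt{\log n})$ suffice for $(1+\eps)\Delta$-coloring graphs, which gives an algorithm storing $O(n\log n)$ edges. Theorem~\ref{thm:main} reduces this to $O(n\log^{2/3}n)$ edges. Bera, Chakrabarti, and Ghosh~\cite{BCG20} instead partition the vertices at random and give each part its own block of colors. We combine the two approaches. For hypergraphs, uniformly random lists must have size $\Omega(\sqrt{\log n})$, and this size suffices~\cite{CE26,CPSS26}. Stronger sparsification results hold for linear and for uncrowded hypergraphs~\cite{CE26,DMV26}. Section~\ref{sec:kernels} is a variant of the core compression and LLL completion in~\cite{CPSS26}.

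The best offline bound we know for general hypergraphs with $k\ge3$ is that of Wanless and Wood~\cite{WW22}. Its leading constant $\frac{k-1}{k-2}(k-2)^{1/(k-1)}$ equals $2$ for $k=3$ and exceeds $\kappa_k$ for every $k\ge3$. The constant $\kappa_k$ comes from the Caro--Tuza bound on the independence number~\cite{CT91}, and we use the random-order rule for independent sets (see~\cite{SS04}) inside a R\"odl nibble~\cite{Rodl85}. Cherkashin and Petrov~\cite{CP20} proved the existence of the analogous limit when the number of edges is bounded instead of the degree.

Deterministic one-pass lower bounds appear in~\cite{RSV15,ACS22,CPSS26}. Like those papers, we track the sets that the algorithm can certify to be non-edges. We know of no earlier $\omega(n\log n)$ lower bound for randomized $O(\Delta)$-coloring, or even $(\Delta+1)$-coloring, of graphs. Disjoint cliques are the known obstruction to short random lists~\cite{AA20,CE26}, and we turn them into an obstruction to all algorithms. For this we use a crude form of the container method~\cite{BMS15,ST15} and a relative of the rectangle lemmas for set disjointness under product distributions~\cite{BFS86,DOR21,HMST26}. The exponent $1-1/k$ in Lemma~\ref{lem:dichotomy} also occurs in the $k$-party protocol of~\cite{DOR21}. We prove both tools in the forms we need.

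\subsection{Proof overview}
The algorithm chooses a random family of vertex sets before the stream begins and stores the edges lying inside some member. It then looks for a coloring in which every color class lies inside a member.

The exponent $\beta$ comes from giving each vertex two kinds of options. A list of about $\lambda$ individual colors costs $n\lambda^k$ stored edges. A single block of about $\Lambda$ colors costs $n\Lambda^{k-1}$ stored edges. We color most vertices from their lists and the rest from their blocks. A failure at a vertex then requires about $\Lambda$ vertices each to be unlucky about $\lambda$ times, which has probability $e^{-\Omega(\lambda\Lambda)}$. Solving $\lambda\Lambda=\log n$ and $\lambda^k=\Lambda^{k-1}$ gives $n\log^\beta n$ edges.

To reach the optimal constant, we first color sparse random samples. After vertices of large degree are removed, a sample has degree at most a constant $D$ and needs only $\chi_k(D)$ colors. Large codegrees can destroy concentration of the sampled degrees. However, each edge interferes at only one of several widely separated sampling rates, so we average over the rates. A bounded number of rounds leaves a hypergraph that the first method colors with $O(\eps\Delta^{1/(k-1)})$ further colors.

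In the lower bound, random edges are followed by randomly placed disjoint cliques. The memory state after the first part essentially restricts each color to a container, and so gives each vertex a list. If a constant fraction of all $k$-tuples have a common available color, then the state nearly identifies a constant fraction of the random edges, at a cost of $\Omega(\log n)$ bits each. Otherwise a fairly large vertex set has few available colors in total, and many cliques land inside it.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:completion} analyzes the two kinds of options, and Section~\ref{sec:nibble} gives the degree reduction and proves Theorem~\ref{thm:limit}. Section~\ref{sec:algorithm} contains the streaming algorithms, and Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraph notation}
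Logarithms are natural. We write $r:=k-1$ and $q:=\Delta^{1/r}$. For $W\subseteq V$, the hypergraph $H[W]$ consists of the edges contained in $W$. For an edge family $J$, let $d_J(S)$ count the edges of $J$ containing $S$. Set
\[
 \lambda:=\bigl\lceil(\log n)^{r/(2k-1)}\bigr\rceil,\qquad
 \Lambda:=\bigl\lceil(\log n)^{k/(2k-1)}\bigr\rceil .
\]
Then $\lambda\Lambda\ge\log n$ and $\lambda=o(\Lambda)$, and both $\lambda^k$ and $\Lambda^r$ are $\Theta_k(\log^\beta n)$. Until Theorem~\ref{thm:limit} is proved, $\gamma_k$ denotes $\liminf_{\Delta\to\infty}\chi_k(\Delta)/\Delta^{1/r}$, which is positive and finite.

\subsection{Streaming model}
The stream is fixed independently of the algorithm's random choices. An edge may be inserted only when absent and deleted only when present. We may assume $1\le\Delta\le n^r$. Sampling probabilities can be rounded to $O_k(\log n)$ bits at a cost of $o(1)$ in the failure probability, and we ignore this rounding. Deletions are handled by the following standard sketch; see~\cite{MTZ03}.

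\begin{lemma}[Recovery]\label{lem:recovery}
For $s\ge1$, a deterministic sketch of $O_k(s\log n)$ bits can process insertions and deletions of $k$-sets. At the end it lists the sets present if there are at most $s$ of them, and otherwise reports overflow. Decoding takes polynomial time and $O_k(s\log n)$ bits.
\end{lemma}

\begin{proof}
Identify the $k$-sets with distinct nonzero elements of a prime field of size $O(n^k)$. Maintain the number of sets present and the product $\prod_e(1-eZ)$ modulo $Z^{s+1}$. Each factor is invertible, so deletions are supported. If at most $s$ sets remain, we know the product exactly, and $e$ is present if and only if $1/e$ is a root.
\end{proof}

\subsection{The algorithmic LLL}
Consider finitely many bad events determined by independent variables, and call two events adjacent if they share a variable. The Moser--Tardos algorithm repeatedly redraws the variables of a bad event that currently holds.

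\begin{lemma}[Moser and Tardos~\cite{MT10}]\label{lem:mt}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Suppose that weights $w_B\in(0,1)$ satisfy $\Prb[B]\le w_B\prod_{B'\sim B}(1-w_{B'})$ for every bad event $B$. Then the algorithm avoids all bad events after at most $\sum_Bw_B/(1-w_B)$ resamplings in expectation.
\item Suppose that there are at most $n$ events, each of probability at most $p$ and adjacent to at most $d$ events including itself, where $edp\le1/2$. Then the expected number of resamplings is at most $n$. For every integer $R\ge1$, with probability at least $1-2n(edp)^R$, at most $R$ values of each variable are drawn.
\end{enumerate}
\end{lemma}

Part (ii) is the usual consequence of the witness-tree lemma in~\cite{MT10}. Distinct resamplings have distinct witness trees. There are at most $n(ed)^s$ trees with $s$ nodes, and each occurs with probability at most $p^s$. Finally, the tree of the $R$-th resampling of a variable has at least $R$ nodes.

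\section{Sparsification and completion tools}\label{sec:completion}

\subsection{Kernels and Local Lemma completion}\label{sec:kernels}

We need a notion of small degree that allows many edges to be controlled by one shared subset.

\begin{definition}
A set $U\subseteq V$ is \emph{$x$-sparse} if every $v\in U$ has a family $\cG_v$ of nonempty subsets of $V\setminus\{v\}$, each of size at most $r$, such that every edge of $H[U]$ through $v$ contains a member of $\cG_v$, and $\sum_{S\in\cG_v}x^{-|S|}\le1$.
\end{definition}

For example, $V$ is $q$-sparse.

\begin{definition}
Let $g\ge1$ be an integer and $W\subseteq V$. The \emph{$g$-kernel} of $W$ is a maximal family $J$ of edges of $H[W]$, chosen greedily in a fixed order, such that $d_J(S)\le g^{k-|S|}$ whenever $1\le|S|\le k$. A set $S$ is \emph{tight} if equality holds. A vertex $v$ is \emph{$g$-overloaded in $W$} if $\{v\}$ is tight.
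\end{definition}

Every edge of $H[W]$ contains a tight set. Indeed, an edge in $J$ is itself tight, and for the other edges this follows from maximality. An edge has $2^{k-1}$ subsets containing a given one of its vertices, so for every $v$,
\begin{equation}\label{eq:tight}
 \sum_{S\ni v\text{ tight}}g^{1-|S|}
 =g^{-r}\sum_{S\ni v\text{ tight}}d_J(S)
 \le g^{-r}\,2^{k-1}d_J(\{v\})\le2^{k-1}.
\end{equation}

\begin{lemma}[LLL completion]\label{lem:completion}
Associate a set $W_c\subseteq V$ with each color $c$. Suppose that every $v\in U$ has a list $L(v)$ of $m:=2^{k+2}g$ colors such that, for each $c\in L(v)$, the vertex $v$ lies in $W_c$ and is not $g$-overloaded in $W_c$. Then $H[U]$ has a proper coloring from these lists. It can be found from the kernels in expected polynomial time.
\end{lemma}

\begin{proof}
Color the vertices independently and uniformly from their lists. For each color $c$ and each set $S\subseteq U$ that is tight in $W_c$ and has $c$ in all its lists, declare it a bad event that all of $S$ receives $c$. Such a set has $|S|\ge2$. A coloring avoiding these events is proper, because an edge monochromatic in $c$ lies in $W_c$ and contains a tight set.

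Give the event the weight $(2/m)^{|S|}$. By~\eqref{eq:tight}, the events involving a vertex $v$ have total weight at most
\[
 m\cdot\frac2m\cdot2^{-(k+1)}\cdot2^{k-1}=\frac12 .
\]
The product in Lemma~\ref{lem:mt}(i) is therefore at least $2^{-|S|}$. Since the event has probability $m^{-|S|}$, that lemma applies.
\end{proof}

Now fix an $x$-sparse set $U$ and its families $\cG_v$. Put $h(g):=\lceil g/(2r)\rceil$. A \emph{$g$-fan} at $v$ is a sequence of $h(g)$ pairwise disjoint members of $\cG_v$. Its weight is $g^{-|T|}$, where $T$ is their union. Let $F_g(v,W)$ be the total weight of the $g$-fans at $v$ that lie inside $W$. For $C\ge1$ and $p\le g/(Cx)$, sparseness gives
\begin{equation}\label{eq:fanmean}
 \sum_{g\text{-fans at }v}(p/g)^{|T|}
 \le\Bigl(\sum_{S\in\cG_v}(Cx)^{-|S|}\Bigr)^{h(g)}\le C^{-h(g)}.
\end{equation}

\begin{lemma}[Overloaded vertices have many fans]\label{lem:fans}
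If $v$ is $g$-overloaded in $W\subseteq U$, then $F_g(v,W)\ge2^{-h(g)}$. Moreover, $H[U]$ can be properly colored with $2^{k+2}\lceil4x\rceil$ colors in expected polynomial time.
\end{lemma}

\begin{proof}
Let $Z\subseteq V\setminus\{v\}$ have size at most $g/2$. Of the $g^r$ kernel edges through $v$, at most $|Z|g^{r-1}\le g^r/2$ meet $Z$. Each of the others contains some $S\in\cG_v$ with $S\subseteq W\setminus Z$, and one such $S$ accounts for at most $g^{r-|S|}$ of them. Hence
\begin{equation}\label{eq:robust}
 \sum_{S\in\cG_v,\ S\subseteq W\setminus Z}g^{-|S|}\ge\frac12 .
\end{equation}
Choose the members of a fan one at a time, with $Z$ the union of the earlier members. As $(h(g)-1)r\le g/2$, the first claim follows.

For $g=\lceil4x\rceil$, the left side of~\eqref{eq:robust} is at most $1/4$, so no vertex is $g$-overloaded in $U$. Apply Lemma~\ref{lem:completion} with one common list and $W_c=U$.
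\end{proof}

\subsection{Completion from fine and coarse partitions}

\begin{proposition}\label{prop:partitions}
Let $n$ be large and $x\ge\Lambda$. There is a random family $\cW_x$ of subsets of $V$, whose distribution depends only on $n,k,x$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Each vertex lies in $O_k(\lambda)$ members. Each $k$-set lies inside some member with probability $O_k(x^{-r}\log^\beta n)$.
\item Fix $H$ and an $x$-sparse set $U$. With probability at least $1-1/n$, the hypergraph $H[U]$ has a proper coloring with $O_k(x)$ colors in which every color class lies inside a member.
\end{enumerate}
Given $U$ and the edges inside the members, an algorithm finds such a coloring with the probability in (ii) and otherwise reports failure. It takes expected polynomial time and $O_k(n\log^{1+\beta}n)$ further bits.
\end{proposition}

\begin{proof}
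Let $C=C(k)$ be a large constant. Take $\ell:=2^{k+3}\lambda$ \emph{fine} partitions of $V$, each into $N_1:=\lceil Cx/\lambda\rceil$ classes, and one \emph{coarse} partition into $N_2:=\lceil Cx/\Lambda\rceil$ classes. Every vertex chooses its class in every partition uniformly and independently. Let $\cW_x$ consist of all the classes. A $k$-set lies inside a class with probability at most $\ell N_1^{-r}+N_2^{-r}$, which proves (i).

Give each fine class one color and each coarse class $2^{k+2}\Lambda$ colors, all distinct. This uses $O_k(x)$ colors. Call $v\in U$ \emph{unlucky} in a fine partition if it is $\lambda$-overloaded in $U\cap W$, where $W$ is its class. Let $U^*$ be the set of vertices that are unlucky in more than $\ell/2$ partitions. Lemma~\ref{lem:completion} colors $U\setminus U^*$ with the fine colors. It also colors $U^*$ with the coarse colors, provided that no vertex is $\Lambda$-overloaded in $U^*\cap W$ for a coarse class $W$. We show in three steps that this condition is likely. Put $t:=h(\Lambda)$. For large $n$ we have $16\le\lambda\le t\le x$.

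\smallskip\noindent\emph{Step 1: one fine partition.}
Fix $T\subseteq U$ with $|T|=t$. We claim that
\begin{equation}\label{eq:onepartition}
 \Prb[\text{at least $t/4$ vertices of $T$ are unlucky}]\le e^{-t}.
\end{equation}
Let $a:=\lceil t/\lambda\rceil\le2t/\lambda\le t/8$. If the event occurs, then either some $\lceil t/4\rceil$ vertices of $T$ occupy at most $a$ classes, or some $a$ unlucky vertices of $T$ occupy distinct classes.

For the first case, choose the vertices in at most $2^t$ ways and expose their classes in order. There are at most $2^t$ choices for which of them open a new class. Each of the others, of which there are at least $t/8$, enters an already opened class with conditional probability at most $a/N_1\le2/C$. So this case has probability at most $4^t(2/C)^{t/8}$.

For the second case, choose $v_1,\dots,v_a$ in at most $2^t$ ways, and condition on their distinct classes $W_1,\dots,W_a$ (that is, on their labels only). Expand $\prod_iF_\lambda(v_i,U\cap W_i)$ as a sum over tuples of fans. A tuple can contribute only if its fans are mutually disjoint and avoid all the $v_i$. In that case their vertices land in the required classes independently, each with probability $1/N_1$. By~\eqref{eq:fanmean}, the product has expectation at most $C^{-ah(\lambda)}$. By Lemma~\ref{lem:fans} and Markov's inequality, all the $v_i$ are unlucky with probability at most
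\[
 (2/C)^{ah(\lambda)}\le(2/C)^{t/(2r)}.
\]
Adding the two cases proves~\eqref{eq:onepartition} when $C$ is large.

\smallskip\noindent\emph{Step 2: all fine partitions.}
If $T\subseteq U^*$, then the event in~\eqref{eq:onepartition} occurs in at least $\ell/4$ partitions. Otherwise there would be fewer than $t\ell/4+t\ell/4$ unlucky vertex--partition pairs. By independence,
\begin{equation}\label{eq:spread}
 \Prb[T\subseteq U^*]\le2^\ell e^{-t\ell/4}\le e^{-t\ell/8}\le e^{-2\lambda\Lambda}\le n^{-2}.
\end{equation}
The same bound holds for every larger set $T$.

\smallskip\noindent\emph{Step 3: the coarse partition.}
Fix $v\in U$, and let $W$ be its coarse class. Every $\Lambda$-fan has at least $t$ vertices, and the coarse partition is independent of $U^*$. Thus~\eqref{eq:fanmean} and~\eqref{eq:spread} give
\[
 \E\,F_\Lambda(v,U^*\cap W)\le C^{-t}n^{-2}.
\]
By Lemma~\ref{lem:fans}, the vertex $v$ is $\Lambda$-overloaded in $U^*\cap W$ with probability at most $(2/C)^tn^{-2}\le n^{-2}$. A union bound proves (ii).

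The algorithm computes the kernels and $U^*$, checks the condition on the coarse classes, and applies Lemma~\ref{lem:completion}. It does not need the families $\cG_v$. The kernels contain at most $n(\ell\lambda^r+\Lambda^r)=O_k(n\log^\beta n)$ edges in total, and violated events can be found by scanning them.
\end{proof}

\section{Degree reduction at the optimal rate}\label{sec:nibble}

Fix $0<\eps<1/10$ and $\gamma\in\{\gamma_k,\kappa_k\}$. The constants hidden in $O(\eps)$ depend only on $k$. In this section $\Delta$ is sufficiently large in terms of $k$ and $\eps$, and $n$ is arbitrary. We will color part of $H$ with $(\gamma+O(\eps))q$ colors, leaving a $2\eps q$-sparse set.

\subsection{Coloring random samples}

Let $K=K(k,\eps)\ge1$ be the constant chosen in Lemma~\ref{lem:trials} below, and put $\eta:=\eps^2/(rK)$. Call $u\ne v$ a \emph{partner} of $v$ if $d_H(\{u,v\})>\Delta/(\eta q)$. Since $\sum_{u\ne v}d_H(\{u,v\})\le r\Delta$, the set $P(v)$ of partners satisfies
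\begin{equation}\label{eq:partners}
 |P(v)|\le r\eta q=\eps^2q/K .
\end{equation}
For $U\subseteq V$, define
\[
 \cL_U(v):=\bigl\{e\setminus\{v\}:\ v\in e\in E,\ e\cap P(v)=\emptyset,\ e\setminus\{v\}\subseteq U\bigr\}.
\]
Call $U$ \emph{$x$-light} if $|\cL_U(v)|\le x^r$ for all $v\in U$. Initially, $V$ is $q$-light. An $\eps q$-light set is $2\eps q$-sparse: take for $\cG_v$ the members of $\cL_U(v)$ and the singletons from $P(v)$, whose total weight is at most $2^{-r}+\eps/2\le1$.

A \emph{trial} of rate $p$ gives each vertex an independent random mark, which is nonzero with probability $p$. Let $W$ be the set of vertices with nonzero marks. Given the uncolored set $U$, the trial selects a set $I\subseteq W\cap U$. Whether $u\in I$ is determined by the marks of $u$ and its neighbors in $H[W\cap U]$. The \emph{cost} of the trial is a number of colors that always suffices for $H[I]$.

\begin{lemma}[Efficient trials]\label{lem:trials}
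There is $K=K(k,\eps)$ with the following property. For $\eps q\le x\le q$ there is a list of at most $Kx$ trials, with rates at most $K/x$ and total cost at most $(1+O(\eps))\gamma\eps x$, whose selected sets $I_j$ satisfy
\[
 \sum_j\Prb[u\in I_j]\ge\eps
\]
whenever $U$ is $x$-light and $u\in U$. The list and the mark distributions do not depend on $H$ or $U$.
\end{lemma}

\begin{proof}
In both constructions the rates are constants divided by $x$, and the number of trials is $O_{k,\eps}(x)$. These constants do not depend on the definition of partners, and they determine $K$. Fix $u\in U$. By~\eqref{eq:partners}, some partner of $u$ lies in $W$ with probability at most $|P(u)|K/x\le\eps$.

\smallskip\noindent\emph{The case $\gamma=\gamma_k$.}
Put $\xi:=\eps^3/2^{r+3}$ and $M:=\lceil2/\eps^2\rceil$. By the definition of the lower limit, we can choose integers $D_1<\dots<D_M$ such that
\[
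 \chi_k(D_i)\le(1+\eps)\gamma_kD_i^{1/r},\qquad
 z_{i+1}\ge z_i/\xi^2,\qquad\text{where } z_i:=\bigl(D_i/(1+\eps)\bigr)^{1/r}.
\]
A trial at \emph{scale} $i$ has rate $p_i:=z_i/x$ and selects the vertices of degree at most $D_i$ in $H[W\cap U]$. Its cost is $\chi_k(D_i)\le(1+\eps)^2\gamma_kz_i$.

Let $d(S)$ count the members of $\cL_U(u)$ containing $S$. For $f\in\cL_U(u)$, put
\[
 \tau(f):=\max_{\emptyset\ne S\subseteq f}\bigl(d(S)/x^r\bigr)^{1/|S|}.
\]
At scale $i$, call $f$ \emph{low} if $\tau(f)\le\xi p_i$, \emph{high} if $\tau(f)\ge p_i/\xi$, and \emph{middle} otherwise. Each $f$ is middle at no more than one scale. So the numbers $m_i$ of middle sets satisfy $\sum_im_i\le x^r$. We bound the three types inside $W$ separately. These counts are independent of the mark of $u$.

A high set contains a nonempty $S$ with $p_i^{|S|}\le\xi\,d(S)/x^r$. Since $\sum_Sd(S)\le2^rx^r$, the probability that any such $S$ lies in $W$ is at most $2^r\xi\le\eps/2$.

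The number of low sets in $W$ has mean at most $x^rp_i^r=z_i^r$ and variance at most
\[
 \sum_{f\text{ low}}\ \sum_{\emptyset\ne S\subseteq f}d(S)\,p_i^{2r-|S|}\le2^r\xi z_i^{2r}.
\]
By Chebyshev's inequality, it exceeds $(1+\eps/2)z_i^r$ with probability at most $2^{r+2}\xi/\eps^2=\eps/2$.

By Markov's inequality, the number of middle sets in $W$ exceeds $\eps z_i^r/2$ with probability at most $2m_i/(\eps x^r)$.

If none of these three events occurs, no partner is marked, and $u\in W$, then $u$ has degree at most $(1+\eps)z_i^r=D_i$ and is selected. Writing $\pi_i:=\Prb[u\in I\mid u\in W]$ at scale $i$, we obtain
\[
 \frac1M\sum_i\pi_i\ge1-2\eps-\frac2{\eps M}\ge1-3\eps .
\]
Use $\lceil\eps x/((1-3\eps)Mz_i)\rceil$ trials at scale $i$. The selection probabilities then sum to at least $\eps$, and for large $x$ the total cost is $(1+O(\eps))\gamma_k\eps x$.

\smallskip\noindent\emph{The case $\gamma=\kappa_k$.}
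Since $\int_0^\infty e^{-s^r}ds=1/\kappa_k$, there are $\sigma>0$ and an integer $B$ with $\sigma\sum_{b=1}^Be^{-(b\sigma)^r}\ge(1-\eps)/\kappa_k$. Give each of the marks $1,\dots,B$ probability $\sigma/x$. Select $u\in W\cap U$ unless it has a largest mark, ties included, in some edge of $H[W\cap U]$. The selected set contains no edge, so the cost is $1$.

Condition on $u$ having mark $b$. By Harris's inequality, the probability that no member of $\cL_U(u)$ has all its marks in $\{1,\dots,b\}$ is at least $(1-(b\sigma/x)^r)^{x^r}$. This event is independent of the marks of the partners of $u$. For large $x$ it follows that
\[
 \Prb[u\in I]\ge(1-\eps)\sum_{b=1}^B\frac\sigma x\bigl(1-(b\sigma/x)^r\bigr)^{x^r}\ge\frac{1-3\eps}{\kappa_kx}.
\]
Use $\lceil\eps\kappa_kx/(1-3\eps)\rceil$ trials.
\end{proof}

\subsection{One round}

A \emph{round} runs all the trials of Lemma~\ref{lem:trials} independently on the same set $U$. It colors the sets $I_j$ with disjoint palettes, and a vertex selected more than once keeps its first color. Let $U':=U\setminus\bigcup_jI_j$. We regard the vector of all marks of a vertex as one variable.

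\begin{lemma}[Degree reduction]\label{lem:round}
Let $\eps q\le x\le q$, let $U$ be $x$-light, and put $x':=e^{-\eps+3\eps^2}x$. The Moser--Tardos algorithm, applied to the events $|\cL_{U'}(v)|>(x')^r$ for $v\in U$, finds marks for which $U'$ is $x'$-light after at most $n$ resamplings in expectation. There is $c_0=c_0(k,\eps)>0$ such that, for every integer $R\ge1$, it draws at most $R$ vectors per vertex with probability at least $1-2ne^{-c_0qR}$.
\end{lemma}

\begin{proof}
Let $\theta=\theta(k,\eps)>0$ be small, and put $h:=\lfloor\theta q\rfloor$. Consider $T\subseteq U$ with $|T|\le rh$. Two given vertices both lie in $I_j$ with probability at most $(K/x)^2$, so
\[
 \Prb[I_j\cap T\ne\emptyset]\ge\sum_{u\in T}\Prb[u\in I_j]-|T|^2K^2/x^2 .
\]
There are at most $Kx$ independent trials. For small $\theta$ we get
\[
 \Prb[T\subseteq U']\le\exp\bigl(-\eps|T|+K^3|T|^2/x\bigr)\le\rho^{|T|},
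 \qquad\rho:=e^{-\eps+\eps^2}.
\]
Fix $v\in U$, and expand the $h$-th moment of $|\cL_{U'}(v)|$ over sequences $f_1,\dots,f_h\in\cL_U(v)$. No vertex of these sets is a partner of $v$. Hence, given the earlier sets, at most $rh\Delta/(\eta q)$ choices of the next set meet their union. Every other choice contributes a factor $\rho^r$. Since $\Delta\le(x/\eps)^r$, for small $\theta$ this yields
\[
 \E\,|\cL_{U'}(v)|^h\le\bigl(\rho^rx^r+r\theta\Delta/\eta\bigr)^h\le\bigl(e^{-\eps+2\eps^2}x\bigr)^{rh}.
\]
By Markov's inequality, the bad event at $v$ has probability at most $p:=e^{-\eps^2rh}$.

This event depends only on vertices within distance two of $v$, so it is adjacent to at most $d:=(k\Delta)^4$ events. For large $\Delta$ and a suitable $c_0>0$, we have $edp\le e^{-c_0q}\le1/2$. Apply Lemma~\ref{lem:mt}(ii).
\end{proof}

\subsection{Proof of the offline theorem}\label{sec:offline}

Start with $U=V$. Run a round for each value $x_i:=e^{-i(\eps-3\eps^2)}q$, $i=0,1,\dots$, that is at least $\eps q$. There are $O_\eps(1)$ rounds, and their total cost is at most
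\begin{equation}\label{eq:cost}
 (1+O(\eps))\gamma\eps\sum_{i\ge0}x_i=(\gamma+O(\eps))q .
\end{equation}
The remaining set is $\eps q$-light and hence $2\eps q$-sparse.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Lemma~\ref{lem:fans} colors the remaining set with $O(\eps q)$ new colors. Thus $\chi_k(\Delta)\le(\gamma+O(\eps))q$ for all large $\Delta$. Let $\eps\to0$. The choice $\gamma=\gamma_k$ shows that the upper limit equals the lower limit, and the choice $\gamma=\kappa_k$ shows that this limit is at most $\kappa_k$.
\end{proof}

\section{The streaming algorithm}\label{sec:algorithm}

The algorithm cannot evaluate the bad events of Lemma~\ref{lem:round}, because it does not know all of $H$. It only needs to store enough edges to certify the coloring that the resampling process would produce.

\paragraph{The algorithm.}
If $q<\Lambda/\eps$, or if $n$ is below a constant depending on $k$ and $\eps$, recover all of $H$ by Lemma~\ref{lem:recovery} and output an optimal coloring. Otherwise take $\gamma=\gamma_k$ and
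\[
 R:=\bigl\lceil2\log n/(c_0q)\bigr\rceil=O_{k,\eps}(\lambda).
\]
Let $Q=(\gamma_k+O(\eps))q$ be the cost~\eqref{eq:cost} plus the number of colors in Proposition~\ref{prop:partitions} for $x=2\eps q$. Proceed as follows.
\begin{enumerate}
\item For each round, draw a table of $R$ independent mark vectors for every vertex. For each trial $j$ of the round, let $\widehat W_j$ be the set of vertices that have a nonzero mark for $j$ in at least one of their vectors. Store only these sets.
\item Let $\cW$ consist of all the sets $\widehat W_j$ and an independent copy of $\cW_{2\eps q}$.
\item During the stream, pass an update to the sketch of Lemma~\ref{lem:recovery} exactly when its edge lies inside a member of $\cW$. The sketch has capacity $O_{k,\eps}(n\log^\beta n)$.
\item Recover the edges. Search exhaustively for a partition of $V$ into at most $Q$ classes, each of which lies inside a member of $\cW$ and contains no recovered edge.
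\end{enumerate}
The algorithm reports failure if $\cW$ exceeds its memory allowance, the sketch overflows, or no such partition exists. It depends on $k$ and $\eps$ through finitely many constants, such as the integers $D_i$.

\subsection{Correctness and space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When all of $H$ is stored, we have $\Delta=O_{k,\eps}(\log^\beta n)$. The algorithm then uses $O_k(n\Delta\log n)$ bits and at most $\chi_k(\Delta)$ colors. Now consider the other case, in which $\Delta\ge\log^\beta n$.

Every output is proper. A monochromatic edge would lie inside a member of $\cW$ and would therefore have been recovered.

To see that a suitable partition usually exists, run the rounds of Section~\ref{sec:offline} on $H$, reading the successive draws of each vertex from its table. The uncolored set at the start of a round is independent of that round's table. By Lemma~\ref{lem:round}, each round finishes within its table with probability at least $1-2/n$. Its final sets then satisfy $I_j\subseteq\widehat W_j$. The set left by the last round is $2\eps q$-sparse and independent of $\cW_{2\eps q}$, and $2\eps q\ge\Lambda$. Proposition~\ref{prop:partitions} therefore completes the coloring with probability at least $1-1/n$.

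There are $O_{k,\eps}(q)$ trials in total. Each vertex lies in a given $\widehat W_j$ independently with probability $O_{k,\eps}(R/q)$. Together with Proposition~\ref{prop:partitions}(i), this shows that an edge is stored with probability
\[
 O_{k,\eps}\bigl(q(R/q)^k+q^{-r}\log^\beta n\bigr)=O_{k,\eps}\bigl(\log^\beta n/\Delta\bigr).
\]
The expected number of stored edges is thus $O_{k,\eps}(n\log^\beta n)$, and $\E\sum_{W\in\cW}|W|=O_{k,\eps}(n\lambda)$. Allow $1000$ times each of these bounds. By Markov's inequality, the total failure probability is at most $0.002+o(1)$.

An edge or a set membership takes $O_k(\log n)$ bits, and the search needs $O_k(n\log n)$ further bits. This gives the space bound. Finally, $\Delta$ is large and $\gamma_k>0$, so $Q\le(1+O(\eps))\chi_k(\Delta)$. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Polynomial postprocessing}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
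For (a), recall that $V$ is $q$-sparse. If $q<\Lambda$ or $n$ is bounded, store $H$ and apply Lemma~\ref{lem:fans}. Otherwise store the edges inside the members of $\cW_q$, as above, and apply Proposition~\ref{prop:partitions} with $U=V$.

For (b), take $\gamma=\kappa_k$, so that each set $I_j$ is a single color class. Suppose first that $n$ is large and $q\ge2\log n/c_0$. Then $R=1$, which means that with probability $1-O_\eps(1/n)$ no round needs any resampling. Store the nonzero marks as well as the edges. Each $I_j$ can be computed from the marks, the current set $U$, and $H[\widehat W_j]$. So we run the rounds directly and finish with the algorithm of Proposition~\ref{prop:partitions}. This takes $O_{k,\eps}(n\log^{1+\beta}n)$ bits, and $1+\beta\le k$.

In the remaining case $\Delta=O_{k,\eps}(\log^rn)$, and we store $H$ in $O_{k,\eps}(n\log^kn)$ bits. If $\Delta$ is large enough for Section~\ref{sec:nibble}, run its rounds with resampling and finish by Lemma~\ref{lem:fans}. The current marks occupy $O_{k,\eps}(nq)$ bits. Otherwise $\Delta=O_{k,\eps}(1)$, and we color greedily with $\Delta+1$ colors. Rescaling $\eps$ gives (b).
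\end{proof}

\section{A randomized one-pass lower bound}\label{sec:lower}

In this section we work with ordered tuples in $V^k$, with repeated entries allowed.

\subsection{Containers and lists}

The first lemma nearly covers every almost independent set by a member of a small family.

\begin{lemma}[Containers]\label{lem:containers}
Let $G\subseteq V^k$ and $0<\alpha,\zeta<1$. There is a family $\cC$ of at most $(n+1)^{k2^k/\alpha}$ subsets of $V$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $|G\cap C^k|\le\alpha n^k$ for every $C\in\cC$;
\item if $|G\cap I^k|\le(\zeta n)^k$, then $|I\setminus C|\le2^k\zeta n/\alpha$ for some $C\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $I$ as in (ii), start with $C=V$. While $|G\cap C^k|>\alpha n^k$, shrink $C$ as follows. Put $\alpha_j:=2^{j-k}\alpha$ and $G_k:=G\cap C^k$. For $j=k,k-1,\dots$, we maintain a set $G_j\subseteq C^j$ with
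\[
 |G_j|>\alpha_jn^j,\qquad|G_j\cap I^j|\le(\zeta n)^j.
\]
Let $R_j\subseteq C$ be the set of vertices that are the first entry of more than $\alpha_{j-1}n^{j-1}$ tuples of $G_j$. Since $|G_j|\le|R_j|n^{j-1}+\alpha_{j-1}n^j$, we have $|R_j|>\alpha_{j-1}n\ge2^{-k}\alpha n$.

If $|R_j\cap I|\le\zeta n$, delete $R_j$ from $C$ and end the shrinking step. This necessarily happens if we reach $j=1$, where $R_1=G_1$. Otherwise some $v\in R_j\cap I$ is the first entry of at most $(\zeta n)^{j-1}$ tuples of $G_j\cap I^j$. Continue with $G_{j-1}:=\{w:(v,w)\in G_j\}$.

There are at most $2^k/\alpha$ shrinking steps, and each removes at most $\zeta n$ vertices of $I$. A step is determined by the current $C$ and the sequence of fewer than $k$ chosen vertices. So at most $(n+1)^{k2^k/\alpha}$ final sets arise as $I$ varies.
\end{proof}

The second lemma is the source of the exponent in Theorem~\ref{thm:lower}.

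\begin{lemma}[Lists that rarely intersect]\label{lem:dichotomy}
Fix $0<\theta<1$, and put $\mu:=\theta^k/2^{k+2}$. There is $K'=K'(k,\theta)$ such that the following holds for all sufficiently large $Q$. If $C_1,\dots,C_Q\subseteq V$ satisfy $|\bigcup_iC_i^k|<\mu n^k$, then some set $X\subseteq V$ with
\[
 |X|\ge n\exp\bigl(-K'Q^{r/k}\bigr)
\]
meets at most $\theta Q$ of the sets $C_i$.
\end{lemma}

\begin{proof}
Let $L(v):=\{i:v\in C_i\}$ and $y:=\lfloor\theta Q^{1/k}/8\rfloor\ge\theta Q^{1/k}/16$. Consider pairs $(X,P)$ with $\emptyset\ne X\subseteq V$, $P\subseteq[Q]$, and $L(v)\subseteq P$ for all $v\in X$. Call such a pair \emph{stable} if, for every $y$-set $Y\subseteq P$, fewer than $|X|/(4k)$ vertices $v\in X$ have $L(v)\cap Y=\emptyset$.

Every nonempty $V'\subseteq V$ contains the set $X$ of a stable pair with $|X|\ge(4k)^{-Q/y}|V'|$. To find it, start with $(V',[Q])$. Whenever a set $Y$ violates stability, keep only the vertices whose lists miss $Y$, and remove $Y$ from $P$. This can happen at most $Q/y$ times.

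Repeatedly extract stable pairs from the uncovered vertices until their sets $X$, which we call cells, cover at least half of $V$. Each cell has size at least $\frac n2(4k)^{-Q/y}\ge n\exp(-K'Q^{r/k})$ for a suitable $K'$. If some pair has $|P|\le\theta Q$, we are done. So suppose that none does.

Choose $v_1,\dots,v_k$ independently and uniformly from the union of the cells, and let $(X_j,P_j)$ be the pair containing $v_j$. Put $Y_0:=P_1\cap\dots\cap P_k$. By convexity,
\[
 \E|Y_0|=\sum_{i=1}^Q\Prb[i\in P_1]^k\ge\theta^kQ .
\]
Hence, with probability at least $\theta^k/2$, we have $|Y_0|\ge\theta^kQ/2\ge(4y)^k$. Condition on a choice of cells with this property. The vertices $v_j$ remain independent and are uniform in their cells.

A set $Y\subseteq P_j$ with $|Y|\ge y$ contains at least $|Y|/(2y)$ disjoint $y$-sets. By stability and Markov's inequality, $L(v_j)$ meets at least half of them with probability at least $1-1/(2k)$. In that case $|L(v_j)\cap Y|\ge|Y|/(4y)$. Apply this successively to obtain $Y_j:=Y_{j-1}\cap L(v_j)$ for $j=1,\dots,k$. With probability at least $1/2$, the set $Y_k$ is nonempty. It follows that $|\bigcup_iC_i^k|\ge(n/2)^k\theta^k/4=\mu n^k$, a contradiction.
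\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm uses at most $s$ bits. Set
\[
 Q:=\lfloor Aq\rfloor,\quad b:=\lfloor q/2\rfloor,\quad a:=\frac1{8k},\quad
 m:=\Bigl\lfloor\frac{n\Delta}{4k}\Bigr\rfloor,\quad N:=\lfloor n^{1-a}\rfloor .
\]
Take $\mu$ and $K'$ from Lemma~\ref{lem:dichotomy} with $\theta:=1/(4kA)$. We choose $c$ small and $\Delta_0$ large in terms of $k$ and $A$. In particular, $b\ge k$ and $r\theta Q<b$. Note that $\Delta$, $Q$, and $b$ are at most polylogarithmic in $n$.

\smallskip\noindent\emph{The input.}
Sample $\mathbf e=(e_1,\dots,e_m)$ independently and uniformly from $V^k$. Discard a tuple if it has a repeated entry, has the same vertex set as another sampled tuple, or contains a vertex that occurs in more than $\Delta/2$ sampled tuples. The remaining tuples form a hypergraph $H_{\mathbf e}$ of maximum degree at most $\Delta/2$. A vertex occurs in at most $\Delta/4$ tuples on average. By Chebyshev's inequality, the expected number of discarded tuples is $O_k(m/\Delta)$.

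Independently choose a uniformly random sequence $B$ of $N$ disjoint $b$-sets, called blocks. Stream $H_{\mathbf e}$, followed by the complete $k$-uniform hypergraph on each block. The second part has maximum degree at most $b^r\le\Delta/2$. The two parts share an edge with probability at most $mN(b/n)^k=o(1)$.

Fix the random bits used on the two parts so that the algorithm succeeds with probability at least $2/3-o(1)$ over $(\mathbf e,B)$. Let $\sigma=\sigma(\mathbf e)$ be its state after the first part, and let $\phi(\sigma,B)$ be its output. Call an output \emph{valid} if it is a $Q$-coloring that is proper for $H_{\mathbf e}$.

\smallskip\noindent\emph{Step 1: certifying non-edges.}
Let $B_1,\dots,B_n$ be independent copies of $B$. Let $G=G(\mathbf e)$ be the set of tuples in $V^k$ that are monochromatic in none of the valid outputs among $\phi(\sigma,B_1),\dots,\phi(\sigma,B_n)$. Every sampled tuple that was not discarded belongs to $G$.

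Fix $\mathbf e$ and $w\in V^k$. Let $\pi$ be the probability that $\phi(\sigma,B)$ is valid and makes $w$ monochromatic. The probability that this happens and also $w\in G$ is $\pi(1-\pi)^n\le1/n$. By Markov's inequality, the probability that $\phi(\sigma,B)$ is valid and has more than $n^{k-1/2}$ monochromatic tuples in $G$ is at most $n^{-1/2}$. We can therefore fix $B_1,\dots,B_n$ so that the following holds with probability at least $0.6$ over $(\mathbf e,B)$:
\begin{itemize}
\item[$(*)$] some $Q$-coloring uses no color $k$ times in a block of $B$, and has at most $n^{k-1/2}$ monochromatic tuples in $G$.
\end{itemize}
Call a set $G$ \emph{useful} if $(*)$ holds with probability at least $1/3$ over $B$. Then $G(\mathbf e)$ is useful with probability at least $0.4$. Moreover, $G(\mathbf e)$ is determined by $\sigma$ and the set of indices with valid outputs, so it takes at most $2^{s+n+1}$ values.

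\smallskip\noindent\emph{Step 2: useful sets have large containers.}
We claim that for every useful $G$ there are $C_1,\dots,C_Q\subseteq V$ with
\begin{equation}\label{eq:large}
 \Bigl|\bigcup_iC_i^k\Bigr|\ge\mu n^k
 \qquad\text{and}\qquad
 \Bigl|G\cap\bigcup_iC_i^k\Bigr|\le Qn^{k-a}.
\end{equation}
Apply Lemma~\ref{lem:containers} with $\alpha=n^{-a}$ and $\zeta=n^{-4a}$, so that $(\zeta n)^k=n^{k-1/2}$. The second inequality in~\eqref{eq:large} holds for every tuple in $\cC^Q$. Suppose that the first one fails for all of them.

Fix a tuple in $\cC^Q$, and take its set $X$ from Lemma~\ref{lem:dichotomy}. We have
\[
 bQ^{r/k}\le Aq^{(2k-1)/k}=A\Delta^{1/\beta}\le Ac^{1/\beta}\log n .
\]
For small $c$ this gives $(|X|/(2n))^b\ge n^{-a}$, and hence $|X|\ge2n^{1-a/2}\ge2Nb$. Expose the blocks one vertex at a time. Each vertex lands in $X$ with conditional probability at least $|X|/(2n)$. So the number of blocks inside $X$ stochastically dominates $\operatorname{Bin}(N,n^{-a})$, and it is at least $n^{1-2a}/4$ except with probability $\exp(-n^{1-2a}/16)$. As $|\cC|^Q\le\exp(n^{a+o(1)})$, this holds for all tuples simultaneously with probability $1-o(1)$.

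Choose $B$ for which both this event and $(*)$ hold. Let $I_1,\dots,I_Q$ be the color classes in $(*)$, and let $C_1,\dots,C_Q\in\cC$ be their containers. Then
\[
 \sum_i|I_i\setminus C_i|\le Q\,2^kn^{1-3a}.
\]
The set $X$ of this tuple meets at most $\theta Q<b/r$ containers, whereas every block uses at least $b/r$ colors. So each block inside $X$ has a vertex in some $I_i\setminus C_i$. This gives $n^{1-2a}/4\le Q\,2^kn^{1-3a}$, which is false for large $n$. The claim follows.

\smallskip\noindent\emph{Step 3: large containers capture many sampled tuples.}
Choose $\nu=\nu(k,A)>0$ so that $V$ has at most $\exp(\mu n/(128kA))$ subsets of size at most $\nu n$, and put $\mu':=\min\{\mu,\nu^k\}/2$. We claim that, with probability $1-o(1)$, every union $\bigcup_{i\le Q}C_i^k$ of size at least $\mu n^k$ contains at least $\mu'm$ sampled tuples.

Since $Q\le A\Delta$ and $m\ge n\Delta/(8k)$, there are at most $e^{\mu m/16}$ choices in which every $|C_i|\le\nu n$. Each fails with probability at most $e^{-\mu m/8}$, by the Chernoff bound. For the other choices it suffices that every $C$ with $|C|>\nu n$ has at least $\nu^km/2$ sampled tuples in $C^k$. This fails with probability at most $2^ne^{-\nu^km/8}=o(1)$ when $\Delta_0$ is large.

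\smallskip\noindent\emph{Step 4: counting.}
For large $\Delta_0$, at most $\mu'm/2$ tuples are discarded with probability at least $0.9$. Combining this with Steps 1--3, with probability at least $1/4$ there are $C_1,\dots,C_Q$ such that $G(\mathbf e)\cap\bigcup_iC_i^k$ has size at most $Qn^{k-a}$ and contains at least $\mu'm/2$ sampled tuples.

This set belongs to a fixed collection of at most $2^{s+n+1+Qn}$ sets. A fixed set of size at most $Qn^{k-a}$ contains that many sampled tuples with probability at most $2^m(Qn^{-a})^{\mu'm/2}$. Therefore
\[
 \frac14\le2^{s+n+1+Qn+m}\,(Qn^{-a})^{\mu'm/2}.
\]
Since $Q\le n^{a/2}$, we conclude that
\[
 s\ge\frac{a\mu'}4\,m\log_2n-O_{k,A}(n\Delta)=\Omega_{k,A}(n\Delta\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is Theorem~\ref{thm:main}. For the lower bound, apply Theorem~\ref{thm:lower} with $\Delta=\lfloor c\log^\beta n\rfloor$.
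\end{proof}

\begin{thebibliography}{HMST26}
\small

\bibitem[AA20]{AA20}
N.~Alon and S.~Assadi. Palette sparsification beyond $(\Delta+1)$ vertex coloring. In \emph{APPROX/RANDOM}, 2020.

\bibitem[ACK19]{ACK19}
S.~Assadi, Y.~Chen, and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{SODA}, 2019.

\bibitem[ACS22]{ACS22}
S.~Assadi, A.~Chen, and G.~Sun. Deterministic graph coloring in the streaming model. In \emph{STOC}, 2022.

\bibitem[BCG20]{BCG20}
S.~K. Bera, A.~Chakrabarti, and P.~Ghosh. Graph coloring via degeneracy in streaming and other space-conscious models. In \emph{ICALP}, 2020.

\bibitem[BFS86]{BFS86}
L.~Babai, P.~Frankl, and J.~Simon. Complexity classes in communication complexity theory. In \emph{FOCS}, 1986.

\bibitem[BMS15]{BMS15}
J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28, 2015.

\bibitem[CE26]{CE26}
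C.~J. Casselgren and K.~Eriksson. Single conflict coloring and palette sparsification of uniform hypergraphs. arXiv:2601.06990, 2026.

\bibitem[CP20]{CP20}
D.~Cherkashin and F.~Petrov. Regular behavior of the maximal hypergraph chromatic number. \emph{SIAM J. Discrete Math.}, 34, 2020.

\bibitem[CPSS26]{CPSS26}
A.~Czumaj, P.~Peng, R.~Shi, and C.~Sohler. Streaming hypergraph coloring via palette sparsification. arXiv:2608.19623, 2026.

\bibitem[CT91]{CT91}
Y.~Caro and Z.~Tuza. Improved lower bounds on $k$-independence. \emph{J. Graph Theory}, 15, 1991.

\bibitem[DMV26]{DMV26}
A.~Dhawan, A.~Methuku, and M.-Q. Vo. List coloring uncrowded hypergraphs at the shattering threshold. arXiv:2606.18048, 2026.

\bibitem[DOR21]{DOR21}
N.~Dershowitz, R.~Oshman, and T.~Roth. The communication complexity of multiparty set disjointness under product distributions. In \emph{STOC}, 2021.

\bibitem[EL75]{EL75}
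P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975.

\bibitem[HMST26]{HMST26}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon. Communication complexity of disjointness under product distributions. arXiv:2603.19490, 2026.

\bibitem[MT10]{MT10}
R.~A. Moser and G.~Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{J. ACM}, 57, 2010.

\bibitem[MTZ03]{MTZ03}
Y.~Minsky, A.~Trachtenberg, and R.~Zippel. Set reconciliation with nearly optimal communication complexity. \emph{IEEE Trans. Inform. Theory}, 49, 2003.

\bibitem[R\"od85]{Rodl85}
V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.}, 6, 1985.

\bibitem[RSV15]{RSV15}
J.~Radhakrishnan, S.~Shannigrahi, and R.~Venkat. Hypergraph two-coloring in the streaming model. arXiv:1512.04188, 2015.

\bibitem[SS04]{SS04}
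H.~Shachnai and A.~Srinivasan. Finding large independent sets in graphs and hypergraphs. \emph{SIAM J. Discrete Math.}, 18, 2004.

\bibitem[ST15]{ST15}
D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201, 2015.

\bibitem[WW22]{WW22}
I.~M. Wanless and D.~R. Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.}, 36, 2022.

\end{thebibliography}
\end{document}
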